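\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{STRONG LIMIT THEOREMS FOR THE MAXIMA OF STATIONARY SYMMETRIC $\alpha$-STABLE RANDOM FIELDS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove almost sure and quantitative forms of the theorem of Roy and Samorodnitsky on the maxima of a stationary symmetric $\alpha$-stable random field, $0<\alpha<2$. Without any mixing or ergodicity assumption, we obtain series tests for the upper and lower envelopes of the maxima and a law of the iterated logarithm. They cover all nonconservative fields and extend into the conservative case, where we find sharp conditions for their validity. We also show that the Fr\'echet limit holds in total variation, and determine the optimal rate.
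\end{abstract}

\noindent\textit{AMS subject classifications.} Primary 60G60; secondary 60G70, 60F15, 37A40.

\noindent\textit{Keywords and phrases.} Random field, stable process, maxima, nonsingular action, series test, law of the iterated logarithm, total variation.

\section{Introduction}

Let $\{X_t\}_{t\in\Z^d}$ be a stationary symmetric $\alpha$-stable ($S\alpha S$) random field with $0<\alpha<2$. The subject of this paper is the sequence
\[
M_n=\max_{t\in B_n}|X_t|,\qquad B_n=\{0,\dots,n-1\}^d .
\]
By the work of Rosi\'nski \cite{Ros95,Ros00}, the field can be written as $X_t=\int_Sf_t\,dM$, where the functions $f_t\in L^\alpha(S,\mu)$ are generated by a nonsingular $\Z^d$-action. The natural scale for $M_n$ is
\[
b_n=\Big(\int_S\max_{t\in B_n}|f_t|^\alpha\,d\mu\Big)^{1/\alpha}.
\]
Samorodnitsky \cite{Sam04} for $d=1$, and Roy and Samorodnitsky \cite{RS} for every $d$, proved that
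\begin{equation}\label{e:RS}
n^{-p/\alpha}M_n\Rightarrow\kappa^{1/\alpha}Z_\alpha,\qquad P(Z_\alpha\le z)=e^{-z^{-\alpha}}.
\end{equation}
Here $p$ is either $d$ or the effective dimension introduced in \cite{RS}, and the constant $\kappa$ vanishes exactly when the corresponding action is conservative.

This theorem has been developed in many directions: point processes \cite{Roy10}, large deviations \cite{FR}, moments \cite{PRX}, other index groups \cite{SR,AMR}, and functional limits for conservative actions built from Markov chains \cite{OS,SW,CS}. To our knowledge, this literature gives neither the exact growth of $M_n$ along a sample path nor a rate in \eqref{e:RS}. For independent observations the almost sure theory is classical, and the lower envelope was found by Barndorff-Nielsen \cite{BN}, Robbins and Siegmund \cite{RoSi} and Klass \cite{K84,K85}. Rates of convergence are known for independent and for Gaussian sequences; see, for instance, \cite{BS,Roo}. A stable field, however, need not be ergodic, even when $\kappa>0$.

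Our first aim is an almost sure form of \eqref{e:RS}. We show that every stationary $S\alpha S$ field satisfies
\begin{equation}\label{e:introLIL}
\liminf_{n\to\infty}\Big(\frac{\log\log n}{n^p}\Big)^{1/\alpha}M_n=\kappa^{1/\alpha}\quad\text{a.s.}
\end{equation}
and
\begin{equation}\label{e:introSLLN}
\limsup_{n\to\infty}\frac{M_n}{n^{p/\alpha}}=
\begin{cases}0\ \text{ a.s.}&\text{if }\sum_n b_n^\alpha/n^{p+1}<\infty,\\
\infty\ \text{ a.s.}&\text{otherwise.}\end{cases}
\end{equation}
Thus the phase transition of \cite{RS} can be read off a single sample path, and there is a second transition inside the conservative class. These statements come from three finer results.

\begin{enumerate}
\item The series $\sum_n b_n^\alpha/(na_n^\alpha)$ decides whether $M_n=o(a_n)$ or $\limsup M_n/a_n=\infty$ (Theorem \ref{t:upper}). Among nondecreasing sequences $\{a_n\}$ of at least polynomial growth, we characterize those for which this is true of every field. They include all those with $a_n\ge cn^{p/\alpha}$.
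\item The Robbins--Siegmund--Klass test for the lower envelope holds for all nonconservative fields, and for conservative fields satisfying a summability condition (Theorem \ref{t:lower}). This condition cannot be weakened, in the sense of Example \ref{ex:lower}.
\item The law of the iterated logarithm holds on the scale $b_n$ whenever $b_n^\alpha\ge n^{p-o(1/\log\log n)}$ (Theorem \ref{t:LIL}). Here $o$ cannot be replaced by $O$.
\end{enumerate}
Outside these ranges the three statements can fail, and we do not propose substitutes for them.

Our second aim is to make \eqref{e:RS} quantitative. If $\kappa>0$, the total variation distance from $M_n/b_n$ to its Fr\'echet limit is at most of order
\[
n^{-p}\quad(\alpha<1),\qquad n^{-p}\log n\quad(\alpha=1),\qquad n^{-p/\alpha}\quad(\alpha>1),
\]
with no further condition on the field. Each of these orders is attained.

Section \ref{s:jumps} reduces the almost sure questions to the largest Poisson jump. Section \ref{s:erg} contains the main tools, a reverse maximal inequality and an almost orthogonality estimate. They hold for all nonsingular actions and take the place of mixing conditions. The almost sure theorems are proved in Section \ref{s:as} and the rate in Section \ref{s:rate}. The sharpness claims are established in Section \ref{s:ex}.

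\section{Stable Random Fields and Their Largest Jumps}\label{s:jumps}

Throughout, $\{X_t\}$ is a nonzero field given by
\begin{equation}\label{e:repr}
X_t=\int_Sf_t\,dM,\qquad f_t=c_t\Big(\frac{d\mu\circ\phi_t}{d\mu}\Big)^{1/\alpha}f\circ\phi_t,\qquad t\in\Z^d.
\end{equation}
Here $M$ is an $S\alpha S$ random measure with $\sigma$-finite control measure $\mu$, $\{\phi_t\}$ is a nonsingular action, $\{c_t\}$ is a $\pm1$-valued cocycle, and $\{f_t\}$ has full support. Every stationary $S\alpha S$ field has such a representation \cite{Ros00}. We write $C_\alpha=(\int_0^\infty x^{-\alpha}\sin x\,dx)^{-1}$. The letters $c$ and $C$ denote positive constants that may change from line to line and, unless we say otherwise, may depend on the field.

Let $K$ be either $\{0\}$ or the kernel $\{t:\phi_t=1_S\}$. Identify $G=\Z^d/K$ with $\Z^p\times N$, where $N$ is finite, and assume $p\ge1$. The first choice gives $p=d$, and we then use the standard coordinates. The second gives the effective dimension. All results hold for both choices.

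Let $H_n$ and $V_r$ be the images in $G$ of $B_n$ and of $\{-r,\dots,r\}^d$. By lifting generators of $G$ to $\Z^d$, one finds a constant $C_0$ with
\begin{equation}\label{e:geom}
[-r/C_0,r/C_0]^p\times N\subseteq V_r\subseteq[-C_0r,C_0r]^p\times N,\qquad r\ge C_0,
\end{equation}
where intervals consist of integers. The set $H_m+V_r$ is a translate of $H_{m+2r}$, so $|H_n|\asymp n^p$. By Khovanskii's theorem \cite{Kho}, the cardinality of the $n$-fold sum of a finite subset of an abelian group is a polynomial in $n$ for large $n$. Since $H_n$ is the $(n-1)$-fold sum of $H_2$, there is $\mathcal V>0$ with
\begin{equation}\label{e:vol}
|H_n|=\mathcal Vn^p+O(n^{p-1}).
\end{equation}

The function $y_t=C_\alpha|f_t|^\alpha$ depends only on the class of $t$ in $G$. Put
\[
y(A)=\max_{t\in A}y_t,\qquad F_n=y(H_n),\qquad\beta_n=\int_SF_n\,d\mu=C_\alpha b_n^\alpha .
\]
Because $y_{t+u}=(d\mu\circ\phi_u/d\mu)\,y_t\circ\phi_u$, the integral of a nonnegative function of $(y_t)_{t\in G}$ that is homogeneous of degree one does not change when the index is translated. We call this \emph{invariance}. Propositions 4.1 and 5.1 of \cite{RS}, applied to the conservative and dissipative parts, show that
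\begin{equation}\label{e:kappa}
\kappa=\lim_{n\to\infty}n^{-p}\beta_n
\end{equation}
exists, is finite, and is zero exactly when the action of $G$ is conservative. With this $\kappa$, statement \eqref{e:RS} is contained in Theorems 4.3 and 5.4 of \cite{RS}.

\begin{lemma}\label{l:conc}
The sequence $\beta_n$ is nondecreasing and the sequence $\beta_n/n^d$ is nonincreasing.
\end{lemma}

\begin{proof}
The first claim is clear. For finite $A,B\subset\Z^d$ we have $y(A\cup B)+y(A\cap B)\le y(A)+y(B)$, with $y(\emptyset)=0$. Apply this to a box and its translate by a unit vector. By invariance, the integral of the maximum over a box is a concave function of each edge length, and it vanishes at zero. Lengthening one edge at a time gives $\beta_{n+1}\le(1+1/n)^d\beta_n$.
\end{proof}

Let $\{(s_j,r_j)\}$ be a Poisson process on $S\times(0,\infty)$ with mean measure $\Lambda=\mu(ds)\,r^{-2}dr$, and let $\{\epsilon_j\}$ be independent random signs. We work with the version
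\begin{equation}\label{e:series}
X_t=C_\alpha^{1/\alpha}\sum_j\epsilon_jr_j^{1/\alpha}f_t(s_j)
\end{equation}
of the field; see Chapter 3 of \cite{ST}. For each $t$ the terms are summed in decreasing order of absolute value. The largest jump in $B_n$ has size
\[
J_n=\max_j\big(r_jF_n(s_j)\big)^{1/\alpha}.
\]
This is the partial maximum of the associated max-stable field of \cite{Kab,WS}. For every measurable $g:S\to[0,\infty]$,
\begin{equation}\label{e:void}
P\big(r_jg(s_j)\le1\text{ for all }j\big)=\exp\Big(-\int_Sg\,d\mu\Big).
\end{equation}
In particular, $P(J_n^\alpha\le u)=e^{-\beta_n/u}$.

\begin{lemma}\label{l:jump}
The following statements hold almost surely.
\begin{enumerate}
\item If $\theta>p/(2\alpha)$, then $M_n-J_n=o(n^\theta)$.
\item If $k\ge1$ and $\theta>p/((k+1)\alpha)$, then $M_n\le kJ_n+o(n^\theta)$.
\item If $\beta_n=n^{p-o(1)}$, then $M_n/J_n\to1$.
\end{enumerate}
\end{lemma}

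\begin{proof}
Let $R_t$ be the sum \eqref{e:series} without its $k$ largest terms. It has the law of $\beta_1^{1/\alpha}\sum_{j>k}\epsilon_j\Gamma_j^{-1/\alpha}$, where the $\Gamma_j$ are the arrival times of a unit rate Poisson process. As in the proof of Theorem 4.1 of \cite{Sam04}, it has finite moments of every order $q<(k+1)\alpha$. Indeed, each term does, and a sufficiently remote tail of the series is controlled by the inequalities of Khintchine and Minkowski.

For $v\in K$ the cocycle identity gives $f_{t+v}=c_vf_t$, so $f_{t+2v}=f_t$. Hence
\begin{equation}\label{e:distinct}
\text{there are at most $2^d|H_n|$ distinct functions among $f_t$, $t\in B_n$.}
\end{equation}
Choose $q$ with $p/\theta<q<(k+1)\alpha$. For each $\eps>0$,
\[
P\Big(\max_{t\in B_{2^m}}|R_t|>\eps2^{m\theta}\Big)\le C\eps^{-q}2^{m(p-q\theta)},
\]
which is summable in $m$. Thus $\max_{B_n}|R_t|=o(n^\theta)$ a.s. This proves 2 and, with $k=1$, proves 1. For 3, take $p/(2\alpha)<\theta<p/\alpha$ and note that $P(J_n\le n^\theta)$ is summable.
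\end{proof}

\section{Some Ergodic Theoretical Estimates}\label{s:erg}

A \emph{cube of level} $k\ge0$ is a set $(2^kz+[0,2^k)^p)\times N$ with $z\in\Z^p$. Let $Q_k$ be the one with $z=0$, and define
\begin{equation}\label{e:delta}
\gamma_k=\int_Sy(Q_k)\,d\mu,\qquad D_k=2^{-kp}\gamma_k,\qquad\delta_k=1-\frac{D_{k+1}}{D_k}.
\end{equation}
By \eqref{e:geom}, each of $Q_k$ and $H_{2^k}$ is covered by boundedly many translates of the other, so $\gamma_k\asymp\beta_{2^k}$. Since $\gamma_k\le\gamma_{k+1}\le2^p\gamma_k$, we have $0\le\delta_k\le1-2^{-p}$. It follows that $\kappa>0$ if and only if $\sum_k\delta_k<\infty$. When $K=\{0\}$ we simply have
\[
\delta_k=1-2^{-d}(b_{2^{k+1}}/b_{2^k})^\alpha.
\]
We also need the smoothed sequence
\[
\vartheta_k=\sum_{i\ge-1}2^{-|i-k|/2}\delta_i,\qquad\text{where }\delta_{-1}=1.
\]
It satisfies $2^{-(k+1)/2}\le\vartheta_k\le6$.

Fix an enumeration of $G$. For a given $s\in S$, the \emph{peak} of a cube is its first point at which $y_t(s)$ is maximal. This point is also the peak of every smaller cube that contains it.

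We begin with the estimate behind the upper envelope. For a positive nondecreasing sequence $\{a_n\}$ and $0<\eps<1$, put
\[
u_k=a_{2^k}^\alpha,\qquad w_k=\frac{2^{kp}}{u_k},\qquad W_\ell=\sum_{k=0}^\ell w_k,\qquad j(\ell)=\min\{k:W_k\ge\eps W_\ell\},
\]
with $W_{-1}=0$. We call $\{a_n\}$ \emph{admissible} if, for some $\eps\in(0,1)$,
\begin{equation}\label{e:adm}
\sum_{\ell\ge0}2^{-p(\ell-j(\ell))}<\infty.
\end{equation}

\begin{remark}\label{r:adm}
(a) Every nondecreasing sequence with $a_n\ge cn^{p/\alpha}$ is admissible. Indeed, $\bar w=\sup w_k$ is then finite. Take $\eps=1/2$. If $\ell-j(\ell)=m$, then $W_\ell-W_{\ell-m-1}>W_\ell/2\ge w_0/2$, which forces $W_\ell\le2(m+1)\bar w$. Summed over such $\ell$, the differences $W_\ell-W_{\ell-m-1}$ total at most $2(m+1)^2\bar w$. So there are $O((m+1)^2)$ such $\ell$.

(b) Suppose that $w_k\le Cw_{k-m}$ for all large $k$ and $0\le m\le4\log k$. Then $W_\ell\le(1+C)W_{\ell-m}$ for large $\ell$ and $m=\lceil2\log_2\ell\rceil$, so \eqref{e:adm} holds. This covers $a_n^\alpha=n^p(\log n)^{-c}$ and $a_n^\alpha=n^{p-c/\log\log n}$ for every $c>0$.

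(c) If \eqref{e:adm} holds, then $\ell-j(\ell)\to\infty$, so $W_\ell=2^{o(\ell)}$. Every admissible sequence therefore satisfies $a_n^\alpha\ge n^{p-o(1)}$.
\end{remark}

The next result is a reverse maximal inequality, in the spirit of the $L\log L$ theorems of Stein \cite{Ste} and Ornstein \cite{Orn}. We prove it on a finite cube and then integrate, as in Calder\'on's transference principle \cite{Cal}.

\begin{propn}\label{p:reverse}
Let $\{a_n\}$ be admissible. If
\[
I=\int_S\sup_n\frac{F_n}{a_n^\alpha}\,d\mu<\infty,
\]
then $\sum_n\beta_n/(na_n^\alpha)<\infty$.
\end{propn}

\begin{proof}
By Lemma \ref{l:conc}, the series converges if and only if $\sum_k\gamma_k/u_k<\infty$. Rounding $a_n^\alpha$ down to a power of $2$ preserves \eqref{e:adm}, with $\eps/2$ in place of $\eps$. We may therefore assume that $u_{k+1}=u_k$ for all $k$ outside $\mathcal R=\{k:u_{k+1}\ge2u_k\}$. Constants in this proof may depend on $\{a_n\}$.

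\medskip\noindent\textbf{\textit{Step 1.}} Let $W'_\ell$ be the sum of $w_k$ over $k\in\mathcal R$, $k\le\ell$. For $k\notin\mathcal R$ we have $w_k\le w_{k+1}/2$. Compare each $w_k$, $k\le j(\ell)$, with the term at the first index $k'\ge k$ in $\mathcal R\cup\{\ell\}$. This gives
\[
\eps W_\ell\le W_{j(\ell)}\le2W'_\ell+2^{1+j(\ell)-\ell}w_\ell.
\]
Since $\ell-j(\ell)\to\infty$, it follows that $W_\ell\le C(1+W'_\ell)$ for all $\ell$. Using this at the index $j(\ell)$, we obtain
\begin{equation}\label{e:deep}
W_\ell\le C\big(1+W'_{j(\ell)}\big).
\end{equation}

\noindent\textbf{\textit{Step 2.}} Fix $L$ and $s$, and consider only cubes inside $Q_L$. For $Q$ of level $k$ put $g_Q=y(Q)/u_k$, and let $g^*(x)=\max_{Q\ni x}g_Q$. We claim that
\begin{equation}\label{e:tree}
\sum_Q|Q|g_Q\le C\sum_{x\in Q_L}g^*(x).
\end{equation}
If $t$ is the peak of some cube, let $Q(t)$ be the largest such cube and $\ell(t)$ its level. Call a cube of level $k$ with peak $t$ \emph{deep} if $k\in\mathcal R$ and $k\le j(\ell(t))$. Grouping cubes by their peaks and using \eqref{e:deep},
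\[
\sum_Q|Q|g_Q=|N|\sum_{\text{peaks }t}y_tW_{\ell(t)}\le C\sum_{t\in Q_L}y_t+C\sum_{Q\text{ deep}}|Q|g_Q.
\]
The first sum on the right is harmless because $y_t\le u_0g^*(t)$.

Call $Q$ a \emph{record} if $g_Q\ge2g_{Q'}$ for all $Q'\supsetneq Q$. The values $g_Q$ of the records containing $x$ add up to at most $2g^*(x)$. So the records contribute at most $2\sum_xg^*(x)$.

Now let $Q$ be deep, of level $k$ and with peak $t$, but not a record. Some $Q'\supsetneq Q$ has $g_{Q'}>g_Q/2$. Its peak is not $t$, because $u_{k+1}\ge2u_k$. Hence $Q'\supset Q(t)$, and $g^*\ge g_Q/2$ on all of $Q(t)$. Therefore
\[
|Q|g_Q\le2\cdot2^{-p(\ell(t)-k)}\sum_{x\in Q(t)}g^*(x).
\]
Sum over $k\le j(\ell(t))$, then over the peaks with $\ell(t)=\ell$, whose cubes $Q(t)$ are disjoint, and finally over $\ell$. The total is at most $4\sum_\ell2^{-p(\ell-j(\ell))}\sum_xg^*(x)$. By \eqref{e:adm}, this proves \eqref{e:tree}.

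\medskip\noindent\textbf{\textit{Step 3.}} On the set $Q_L-H_{2^L}$ define $g^{**}(x)=\max_{k\le L}y(x+H_{2^k})/u_k$. For $v>0$, the set $\{g^*>v\}$ is the union of the cubes with $g_Q>v$. To such a cube, of level $k$ and with peak $t$, attach the set $t-H_{2^k}$. This set contains $t$, lies in $\{g^{**}>v\}$, has at least $c2^{kp}$ points, and has diameter at most $C2^k$ in the $\Z^p$ coordinate.

Select a maximal disjoint family of the attached sets greedily, in decreasing order of level. Every cube with $g_Q>v$ then lies within distance $C2^{k'}$ of a selected set, where $k'$ is the level of that set. Hence $|\{g^*>v\}|\le C|\{g^{**}>v\}|$, and integration in $v$ gives $\sum g^*\le C\sum g^{**}$.

Combine this with \eqref{e:tree} and integrate over $S$. By invariance,
\[
|Q_L|\sum_{k\le L}\frac{\gamma_k}{u_k}\le C\,|Q_L-H_{2^L}|\,I\le C\,|Q_L|\,I.
\]
Letting $L\to\infty$ completes the proof.
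\end{proof}

For the lower envelope we must compare the functions $F_n$ at different scales. Consider the unit vectors
\[
h_k=(F_{2^k}/\beta_{2^k})^{1/2}\in L^2(\mu).
\]
A decomposition of Littlewood--Paley type shows that they are almost orthogonal, up to an error measured by $\vartheta_k$.

\begin{propn}\label{p:orth}
There are $h'_k,h''_k\in L^2(\mu)$ such that $h_k\le h'_k+h''_k$ and
\begin{equation}\label{e:bessel}
\sum_k\ip{\xi}{h'_k}^2\le C\|\xi\|^2\quad\text{for all }\xi\in L^2(\mu),\qquad\|h''_k\|^2\le C\vartheta_k.
\end{equation}
In particular, $\|h'_k\|\le C$. Moreover,
\begin{equation}\label{e:pair}
\ip{h_k}{h_j}\le C\big(2^{-(j-k)/2}+\vartheta_k^{1/2}\big),\qquad k\le j.
\end{equation}
\end{propn}

\begin{proof}
The operators $U_t\xi=(d\mu\circ\phi_t/d\mu)^{1/2}\,\xi\circ\phi_t$ form a unitary representation of $G$, and $U_t(y(A)^{1/2})=y(t+A)^{1/2}$. Let
\[
T_j=2^{-jp}\sum_{t\in[0,2^j)^p\times\{0\}}U_t,\qquad P_j=T_j^*T_j.
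\]
Since $T_{j+1}$ is a contraction times $T_j$, the operators $P_j$ are nonnegative and decrease from the identity $P_0$.

Put $\xi_k=(y(Q_k)/\gamma_k)^{1/2}$. We first show that
\begin{equation}\label{e:avg}
\|T_j\xi_k\|\le2^{-(j-k)/2}+2\vartheta_k^{1/2},\qquad j\ge k.
\end{equation}
For $k\le i<j$, let $\mathcal L_i$ consist of the cubes of level $i$ in $Q_j$ that miss the peak of the enclosing cube of level $i+1$. The sum of $y(Q)$ over $\mathcal L_i$ equals the sum over all cubes of level $i$ in $Q_j$ minus the sum over those of level $i+1$. Its integral is therefore
\[
2^{jp}(D_i-D_{i+1})\le2^{(j-k)p}\gamma_k\delta_i.
\]
In the same way,
\[
\sum_{Q\subseteq Q_j\text{ of level }k}y(Q)^{1/2}=y(Q_j)^{1/2}+\sum_{i=k}^{j-1}\sum_{Q\in\mathcal L_i}y(Q)^{1/2}.
\]
The function $T_j\xi_k$ is obtained by applying the contraction $T_k$ to $2^{-(j-k)p}\gamma_k^{-1/2}$ times the left side. We have $\gamma_j\le2^{(j-k)p}\gamma_k$ and $|\mathcal L_i|\le2^{(j-i)p}$, so the Cauchy--Schwarz inequality gives
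\[
\|T_j\xi_k\|\le2^{-(j-k)p/2}+\sum_{i=k}^{j-1}2^{-(i-k)p/2}\delta_i^{1/2}.
\]
A second use of Cauchy--Schwarz yields \eqref{e:avg}.

By \eqref{e:geom}, there is a finite set $E\subset\Z^p$, independent of $k$, such that the cubes $2^kz+Q_k$, $z\in E$, cover $H_{2^k}-t$ for every $t\in(-2^k,2^k)^p\times\{0\}$. Let $\zeta_k=C\sum_{z\in E}U_{2^kz}\xi_k$. If $C$ is large enough, then $U_t\zeta_k\ge h_k$ for all these $t$. Since $P_k$ is a convex combination of these $U_t$,
\[
h_k\le\zeta_k,\qquad h_k\le P_k\zeta_k,\qquad\|T_j\zeta_k\|\le C\big(2^{-(j-k)/2}+\vartheta_k^{1/2}\big)\quad(j\ge k).
\]
Now \eqref{e:pair} follows from $\ip{h_k}{h_j}\le\ip{\zeta_k}{P_j\zeta_j}\le C\|T_j\zeta_k\|$.

Let $m$ be the least $j\ge k$ with $2^{-(j-k)}\le\vartheta_k$, and define
\[
h'_k=(P_k-P_m)\zeta_k,\qquad h''_k=P_m\zeta_k.
\]
Then $\|h''_k\|\le\|T_m\zeta_k\|\le C\vartheta_k^{1/2}$. Given $\xi$, put $e_j=\ip{\xi}{(P_j-P_{j+1})\xi}^{1/2}$, so that $\sum e_j^2\le\|\xi\|^2$. The Cauchy--Schwarz inequality for the nonnegative operators $P_j-P_{j+1}$ gives
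\[
|\ip{\xi}{h'_k}|\le\sum_{j=k}^{m-1}e_j\|T_j\zeta_k\|\le C\sum_{j\ge k}2^{-(j-k)/2}e_j.
\]
The first part of \eqref{e:bessel} follows from Young's convolution inequality.
\end{proof}

The last estimate concerns two boxes of the same scale.

\begin{lemma}\label{l:shell}
There are $c,\eps_0>0$ with the following property. If $2^{k-1}<m<n\le2^k$ and $x=(n-m)2^{-k}$ satisfies $\vartheta_k\le\eps_0x$, then
\[
\int_S(F_n-2^{d+1}F_m)_+\,d\mu\ge cx\beta_n.
\]
\end{lemma}

\begin{proof}
The hypothesis gives $n-m\ge1/(2\eps_0)$, which is large if $\eps_0$ is small. Let $r=\lfloor(n-m)/8\rfloor$, and let $i$ be the largest integer with $2^i\le r/C_0$. Then $2^{i-k}\asymp x$. By \eqref{e:vol}, the number of $t$ with $t+V_r\subseteq H_n\setminus H_m$ is at least
\[
|H_{n-2r}|-|H_{m+2r}|\ge cx2^{kp}.
\]
The cube of level $i$ containing $t$ lies in $t+V_r$. Hence $H_n\setminus H_m$ contains at least $cx2^{(k-i)p}$ cubes of level $i$.

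For a cube $Q$ of level $i$ put $Q^\circ=(Q+V_{2^k})\setminus Q$. If $Q\subseteq H_n$, then $H_n\setminus Q\subseteq Q^\circ$. Consequently
\begin{equation}\label{e:shell}
(F_n-2^{d+1}F_m)_+\ge\sum_{Q\subseteq H_n\setminus H_m}\big(y(Q)-2^{d+1}y(Q^\circ)\big)_+,
\end{equation}
because at most one term on the right is nonzero. Each term has integral at least $\gamma_i-2^{d+1}\chi$, where $\chi=\int\min(y(Q),y(Q^\circ))\,d\mu$ does not depend on $Q$.

Choose a constant $l$ such that at least half of the cubes $Q$ of level $i$ in $Q_{k+l}$ have $Q^\circ\subseteq Q_{k+l}$. The sum of $\min(y(Q),y(Q^\circ))$ over these cubes is at most
\[
2\Big(\sum_{Q\subseteq Q_{k+l}\text{ of level }i}y(Q)-y(Q_{k+l})\Big),
\]
since the cube containing the peak contributes at most the second largest $y(Q)$. Integrating,
\[
\chi\le4\gamma_i\Big(1-\frac{D_{k+l}}{D_i}\Big)\le4\gamma_i(\delta_i+\dots+\delta_{k+l-1})\le C\gamma_ix^{-1/2}\vartheta_k\le C\eps_0\gamma_i.
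\]
For small $\eps_0$, each term in \eqref{e:shell} thus has integral at least $\gamma_i/2\ge2^{-(k-i)p}\gamma_k/2$. The lemma follows because $\gamma_k\ge c\beta_n$.
\end{proof}

\section{Almost Sure Behavior of the Maxima}\label{s:as}

We start with the upper envelope.

\begin{thm}\label{t:upper}
Let $\{a_n\}$ be positive and nondecreasing. Assume that $\{a_n\}$ is admissible or that $\kappa>0$. Then
\[
\limsup_{n\to\infty}\frac{M_n}{a_n}=0\ \text{ a.s.}\qquad\text{or}\qquad\limsup_{n\to\infty}\frac{M_n}{a_n}=\infty\ \text{ a.s.}
\]
according as the series
\begin{equation}\label{e:uppertest}
\sum_{n=1}^\infty\frac{b_n^\alpha}{na_n^\alpha}
\end{equation}
converges or diverges. In particular, \eqref{e:introSLLN} holds for every field.
\end{thm}

\begin{proof}
Suppose first that $\{a_n\}$ is admissible. By Remark \ref{r:adm}(c) and Lemma \ref{l:jump}, we may replace $M_n$ by $J_n$. If \eqref{e:uppertest} converges, then $P(J_{2^{k+1}}^\alpha>xu_k)\le\beta_{2^{k+1}}/(xu_k)$ is summable for each $x>0$, so $J_n/a_n\to0$ a.s. If it diverges, then $I=\infty$ by Proposition \ref{p:reverse}. By \eqref{e:void}, $P(\sup_nJ_n^\alpha/a_n^\alpha\le x)=e^{-I/x}=0$ for all $x$. Each $J_n$ is finite, so the upper limit is infinite.

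Now let $\kappa>0$. Then \eqref{e:uppertest} converges if and only if $\sum w_k<\infty$, and in that case $\{a_n\}$ is admissible by Remark \ref{r:adm}(a). Otherwise $\sum\min(w_k,1)=\infty$, and we apply the first part to the admissible sequence $\max(a_n,n^{p/\alpha})$.
\end{proof}

Both results on the lower envelope rest on the following Borel--Cantelli lemma, which is valid for every field.

\begin{propn}\label{p:BC}
Let $\mathcal K$ be a set of positive integers. For $k\in\mathcal K$ let $\sigma_k>0$, and let $\mathcal N_k\subseteq(2^{k-1},2^k]$ be a set of integers at mutual distance at least $2^k/\sigma_k$. Let $\lambda_n\in[\sigma_k,2\sigma_k]$ for $n\in\mathcal N_k$, and put $\mathcal N=\bigcup_k\mathcal N_k$. Assume that
\[
\sigma_k\to\infty\ \text{ and }\ \sigma_k\vartheta_k\to0\ \text{ along }\mathcal K,\qquad\sum_{n\in\mathcal N}e^{-\lambda_n}=\infty.
\]
Then, almost surely, infinitely many of the events $E_n=\{J_n^\alpha\le\beta_n/\lambda_n\}$, $n\in\mathcal N$, occur.
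\end{propn}

\begin{proof}
Fix $0<\eps<\min(\eps_0,1)$. Constants below do not depend on $\eps$. The divergence persists if we remove finitely many elements of $\mathcal K$, or keep only a suitable residue class modulo a given integer. We may thus assume that $\sigma_k\vartheta_k\le\eps$, that all $\sigma_k$ are large, and that distinct elements of $\mathcal K$ are far apart. In particular, $|\mathcal N_k|\le\sigma_k$. By \eqref{e:void}, $P(E_n)=e^{-\lambda_n}$ and
\[
P(E_m\cap E_n)=e^{-\lambda_m-\lambda_n+\omega_{mn}},\qquad\omega_{mn}=\int_S\min\Big(\frac{\lambda_mF_m}{\beta_m},\frac{\lambda_nF_n}{\beta_n}\Big)d\mu.
\]

Suppose that $m<n$ lie in the same $\mathcal N_k$. Lemmas \ref{l:conc} and \ref{l:shell} give
\[
\lambda_n-\omega_{mn}\ge\frac{\lambda_n}{\beta_n}\int_S(F_n-2^{d+1}F_m)_+\,d\mu\ge c\sigma_k(n-m)2^{-k}.
\]
This is at least $ci$ when $n$ is the $i$th element of $\mathcal N_k$ after $m$. So, for fixed $m$, the probabilities $P(E_m\cap E_n)$ of these pairs add up to at most $Ce^{-\lambda_m}$.

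Next let $m\in\mathcal N_j$ and $n\in\mathcal N_k$ with $j\ne k$. Bounding the minimum by the geometric mean,
\[
\omega_{mn}\le2^{d+1}(\sigma_j\sigma_k)^{1/2}\ip{h_j}{h_k}.
\]
Our reductions, together with \eqref{e:pair} and \eqref{e:bessel} respectively, give
\begin{equation}\label{e:omega}
\omega_{mn}\le\tfrac12\max(\sigma_j,\sigma_k),\qquad\omega_{mn}\le C(\eps+x_{jk}),
\end{equation}
where
\[
x_{jk}=(\sigma_j\sigma_k)^{1/2}\max\big(|\ip{h'_j}{h'_k}|,\,|\ip{h''_j}{h'_k}|,\,|\ip{h'_j}{h''_k}|\big).
\]
If $x_{jk}\le\eps$, then $P(E_m\cap E_n)\le e^{C\eps}P(E_m)P(E_n)$.

Suppose that $x_{jk}>\eps$. After interchanging $m$ and $n$ if necessary, one of two cases occurs.
\begin{enumerate}
\item[(i)] The maximum is $|\ip{h'_j}{h'_k}|$ and $\sigma_j\le\sigma_k$. Then $\omega_{mn}\le\sigma_k/2$ by the first bound in \eqref{e:omega}.
\item[(ii)] The maximum is $|\ip{h''_j}{h'_k}|$. Since $\sigma_j\|h''_j\|^2\le C$, we have $x_{jk}\le C\sigma_k^{1/2}$. As $\sigma_k$ is large, $\omega_{mn}\le\sigma_k/2$ by the second bound in \eqref{e:omega}.
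\end{enumerate}
In both cases, multiplying by $x_{jk}^2/\eps^2>1$, we get
\[
P(E_m\cap E_n)\le\eps^{-2}e^{-\lambda_m}\,\sigma_k^2e^{-\sigma_k/2}\big(\ip{h'_j}{h'_k}^2+\sigma_j\ip{h''_j}{h'_k}^2\big).
\]
Fix $m$, and sum the right side over $n\in\mathcal N_k$ and over $k$. Since $\sigma^3e^{-\sigma/2}$ is bounded, \eqref{e:bessel} shows that the total is at most
\[
C\eps^{-2}e^{-\lambda_m}\big(\|h'_j\|^2+\sigma_j\|h''_j\|^2\big)\le C\eps^{-2}e^{-\lambda_m}.
\]

Let $Y_L$ be the number of events $E_n$, $n\in\mathcal N$, $n\le L$, that occur. We have shown that
\[
EY_L^2\le e^{C\eps}(EY_L)^2+C\eps^{-2}EY_L.
\]
The Kochen--Stone lemma \cite{KS} states that, when $EY_L\to\infty$, infinitely many events occur with probability at least $\limsup(EY_L)^2/EY_L^2$. This is at least $e^{-C\eps}$, and $\eps$ is arbitrary.
\end{proof}

The next theorem extends the criterion of Robbins, Siegmund and Klass \cite{RoSi,K85}. Its hypothesis is
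\begin{equation}\label{e:H}
\sum_ke^{-\eps/\delta_k}<\infty\qquad\text{for every }\eps>0,
\end{equation}
with $\delta_k$ as in \eqref{e:delta} and $e^{-\eps/0}=0$. This holds whenever $\kappa>0$, since then $\sum\delta_k<\infty$. It also holds for every conservative field with $\delta_k=o(1/\log k)$.

\begin{thm}\label{t:lower}
Assume \eqref{e:H}. Let $\{a_n\}$ be positive and nondecreasing, and suppose that $\lambda_n=C_\alpha b_n^\alpha/a_n^\alpha\to\infty$. Then $P(M_n\le a_n\text{ infinitely often})$ equals $0$ or $1$ according as the series
\begin{equation}\label{e:lowertest}
\sum_{n=1}^\infty\frac{\lambda_n}{n}\,e^{-\lambda_n}
\end{equation}
converges or diverges.
\end{thm}

\begin{proof}
We first consider the events $E_n=\{J_n\le a_n\}$.

\medskip\noindent\textbf{\textit{Step 1.}} Suppose that \eqref{e:lowertest} converges. We use the argument of Barndorff-Nielsen \cite{BN}. By \eqref{e:void}, the monotonicity of $a_n$ and Lemma \ref{l:conc},
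\[
P(E_n\setminus E_{n+1})\le e^{-\lambda_n}\int_S\Big(\frac{F_{n+1}}{a_{n+1}^\alpha}-\frac{F_n}{a_n^\alpha}\Big)_+d\mu\le e^{-\lambda_n}\frac{\beta_{n+1}-\beta_n}{a_n^\alpha}\le C\frac{\lambda_n}{n}e^{-\lambda_n}.
\]
So, almost surely, $E_n$ occurs either finitely often or for all large $n$. The latter has probability zero because $P(E_n)\to0$.

\medskip\noindent\textbf{\textit{Step 2.}} Suppose that \eqref{e:lowertest} diverges. In this step $a_n$ need not be monotone, and we allow $\lambda_n=\infty$, with the corresponding term equal to zero.

We have $\vartheta_k\le C\max_i2^{-|i-k|/4}\delta_i$. Since $xy\ge(x+y)/2$ for $x,y\ge1$,
\[
e^{-\eps/\vartheta_k}\le\sum_i\exp(-c\eps/\delta_i)\exp\big(-c\eps2^{|i-k|/4}\big).
\]
Hence \eqref{e:H} holds with $\vartheta_k$ in place of $\delta_k$. A diagonal argument gives $\eps_k\to0$ with $\sum_ke^{-\eps_k/\vartheta_k}<\infty$.

Let $\sigma_k$ be the minimum of $\lambda_n$ on the block $(2^{k-1},2^k]$. For large $k$, this block contributes at most $\sigma_ke^{-\sigma_k}\le e^{-\sigma_k/2}$ to \eqref{e:lowertest}. So the series still diverges over the blocks with $\sigma_k\vartheta_k\le2\eps_k$. We keep only those blocks, and only large $k$, so that $1\le\sigma_k\le2^k$.

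Cut each block into consecutive intervals of length $\lceil2^k/\sigma_k\rceil$, the last possibly shorter. In each interval choose an index $n$ minimizing $\lambda_n$, and retain it if $\lambda_n\le2\sigma_k$. An interval with a retained index $n$ contributes at most $8e^{-\lambda_n}$ to \eqref{e:lowertest}. The other intervals of the block contribute at most $2\sigma_ke^{-2\sigma_k}\le e^{-\sigma_k}$ in total, and some retained index has $\lambda_n=\sigma_k$. Thus $\sum e^{-\lambda_n}$ diverges over the retained indices. It therefore diverges over those from the odd numbered intervals, or over those from the even numbered ones. Proposition \ref{p:BC} now shows that $E_n$ occurs infinitely often, a.s.

\medskip\noindent\textbf{\textit{Step 3.}} By \eqref{e:H}, $\delta_k\to0$, so $\beta_n=n^{p-o(1)}$. Fix $\theta\in(p/(2\alpha),p/\alpha)$ and put $\lambda_n^\pm=\beta_n/(a_n\pm n^\theta)^\alpha$. If $\lambda_n\le\log n$, then $a_n\ge n^{p/\alpha-o(1)}$, so $\lambda_n^\pm=\lambda_n+o(1)$. If $\lambda_n>\log n$, then $\lambda_n^+\ge\log n-o(1)$, and we set $\lambda_n^-=\infty$ instead. The indices with $\lambda_n>\log n$ contribute a finite amount to the series in each case. So replacing $\lambda_n$ by $\lambda_n^\pm$ does not affect the convergence of \eqref{e:lowertest}. Apply Step 1 to $\lambda_n^+$ or Step 2 to $\lambda_n^-$, and use part 1 of Lemma \ref{l:jump}.
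\end{proof}

The law of the iterated logarithm requires only a lower bound on $b_n$.

\begin{thm}\label{t:LIL}
\leavevmode
\begin{enumerate}
\item If $b_n^\alpha\ge n^{p-o(1/\log\log n)}$, then
\begin{equation}\label{e:LIL}
\liminf_{n\to\infty}\,(\log\log n)^{1/\alpha}\frac{M_n}{b_n}=C_\alpha^{1/\alpha}\quad\text{a.s.}
\end{equation}
\item Every stationary $S\alpha S$ random field satisfies \eqref{e:introLIL}.
\end{enumerate}
\end{thm}

\begin{proof}
1. By part 3 of Lemma \ref{l:jump}, it suffices to show that
\begin{equation}\label{e:LILJ}
\liminf_{n\to\infty}\frac{J_n^\alpha\log\log n}{\beta_n}=1\quad\text{a.s.}
\end{equation}
Along $n_k=\lceil(1+\eps)^k\rceil$, the event $J_{n_k}^\alpha\le\beta_{n_k}/((1+\eps)\log k)$ has probability $k^{-1-\eps}$. By Lemma \ref{l:conc} and the monotonicity of $J_n$, the lower limit is at least $(1+\eps)^{-d-1}$ for every $\eps>0$.

For the reverse inequality, note that $\delta_i\le\log(D_i/D_{i+1})$. Hence
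\[
\sum_{k\le L}\vartheta_k\le C\Big(1+\log\frac{D_0}{D_L}\Big)=o\Big(\frac{L}{\log L}\Big).
\]
So $\vartheta_k\log k$ tends to zero in Ces\`aro mean, and therefore along a set $\mathcal K$ of density one. Since $\sum_{k\in\mathcal K}1/k=\infty$, Proposition \ref{p:BC} applies with $\mathcal N_k=\{2^k\}$ and $\lambda_{2^k}=\sigma_k=\log k$. This proves \eqref{e:LILJ}.

2. If $\kappa>0$, use part 1 and \eqref{e:kappa}. If $\kappa=0$, adjoin to $S$ a copy of $G$ with counting measure and the translation action, and let $y_0=\eps1_{\{0\}}$ on this copy. This can only increase $J_n$, and it replaces $\beta_n$ by $\beta_n+\eps|H_n|\sim\eps\mathcal Vn^p$. By \eqref{e:LILJ} for the enlarged field, the original one satisfies $\liminf n^{-p}J_n^\alpha\log\log n\le\eps\mathcal V$ a.s. Let $\eps\to0$ and use part 1 of Lemma \ref{l:jump}.
\end{proof}

\section{Rate of Convergence}\label{s:rate}

Let $d_{TV}$ denote the total variation distance between the laws of two random variables, and put
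\[
\psi_\alpha(\rho)=\int_0^1\min(1,\rho u^{-\alpha})\,du.
\]
As $\rho\to0$, this is of order $\rho$ if $\alpha<1$, of order $\rho\log(1/\rho)$ if $\alpha=1$, and of order $\rho^{1/\alpha}$ if $\alpha>1$. The following inequality does not use stationarity.

\begin{thm}\label{t:TV}
Let $X_t=\int_Sf_t\,dM$, $t\in T$, be any nonzero $S\alpha S$ vector indexed by a finite set. Put
\[
b^\alpha=\int_S\max_t|f_t|^\alpha d\mu,\qquad q_t=b^{-\alpha}\int_S|f_t|^\alpha d\mu,\qquad\rho=\sum_{t\in T}q_t^2.
\]
Then, with a constant $C$ depending only on $\alpha$,
\[
d_{TV}\Big(b^{-1}\max_{t\in T}|X_t|,\ C_\alpha^{1/\alpha}Z_\alpha\Big)\le C\psi_\alpha(\rho).
\]
\end{thm}

\begin{proof}
Write $\|\cdot\|$ for the maximum norm on $\mathbb R^T$. By Section 3.10 of \cite{ST},
\begin{equation}\label{e:lepage}
\frac{X}{C_\alpha^{1/\alpha}b}\stackrel{d}{=}\sum_{j\ge1}\Gamma_j^{-1/\alpha}\Theta_j,\qquad\Theta_j(t)=\epsilon_j\frac{f_t(S_j)}{\max_{u}|f_u(S_j)|},
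\end{equation}
where the $S_j$ are i.i.d.\ with density $b^{-\alpha}\max_u|f_u|^\alpha$, and the three sequences are independent. Thus $\|\Theta_j\|=1$ and $E|\Theta_j(t)|^\alpha=q_t$. Define
\[
R=(\Gamma_2/\Gamma_1)^{1/\alpha},\qquad Y=\sum_{j\ge2}(\Gamma_2/\Gamma_j)^{1/\alpha}\Theta_j,\qquad\varphi(r)=\|r\Theta_1+Y\|.
\]
We must compare $\Gamma_2^{-1/\alpha}\varphi(R)$ with $\Gamma_2^{-1/\alpha}R$, which has the law of $Z_\alpha$. The variable $R$ is independent of $(\Gamma_2,\Theta_1,Y)$ and has density $\pi(r)=\alpha r^{-\alpha-1}$ on $(1,\infty)$.

\medskip\noindent\textbf{\textit{Step 1.}} Condition on $(\Gamma_2,\Theta_1,Y)$. Let $\tau$ be the first index with $|\Theta_1(\tau)|=1$, and put
\[
\Delta=\max\big(\|\Theta_1+Y\|-1,\ |Y(\tau)|\big).
\]
The function $\varphi$ is $1$-Lipschitz, so $-|Y(\tau)|\le\varphi(r)-r\le\varphi(1)-1$ for $r\ge1$. Thus $|\varphi(r)-r|\le\Delta$, and $\varphi([1,\infty))$ contains $[1+\Delta,\infty)$. For a Borel set $A\subseteq[1+\Delta,\infty)$, the change of variables formula gives
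\[
P(\varphi(R)\in A)\ge\int_1^\infty1_A(\varphi(r))\,\pi(\varphi(r)+\Delta)\,|\varphi'(r)|\,dr\ge\int_A\pi(x+\Delta)\,dx.
\]
The last integral is also at most $P(R\in A)$. The two conditional laws therefore dominate a common measure of mass $(1+2\Delta)^{-\alpha}$. Consequently, the distance in the theorem is at most $4E\min(\Delta,1)$.

\medskip\noindent\textbf{\textit{Step 2.}} It remains to show that
\begin{equation}\label{e:tailD}
P(\Delta>u)\le C\rho u^{-\alpha},\qquad0<u\le1.
\end{equation}
Fix $t$ and condition on $\Gamma_2$. Let $1\ge x_1\ge x_2\ge\cdots$ be the absolute values of the terms of $\Theta_1(t)+Y(t)$. They consist of two independent points and an independent Poisson process. The expected number exceeding $u$ is at most $au^{-\alpha}$, where $a=(2+\Gamma_2)q_t$. Hence
\begin{equation}\label{e:onesum}
E\sum_j\min(1,x_j^2/u^2)\le\frac{2}{2-\alpha}\,au^{-\alpha}.
\end{equation}
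Given the $x_j$, the signs are independent and symmetric. By Chebyshev's inequality, $P(|Y(t)|>u)\le Cau^{-\alpha}$.

We claim that, given the $x_j$,
\begin{equation}\label{e:twosum}
P\big(|\Theta_1(t)+Y(t)|>1+u\big)\le48\sum_{i\ne j}x_i^2\min(1,x_j^2/u^2).
\end{equation}
If $x_1>1/2$, the sum of the other terms must exceed $u$ in absolute value, and Chebyshev's inequality gives \eqref{e:twosum}. If $x_1\le1/2$, that sum must exceed $1/2$. Its fourth moment bounds the probability by $48(\sum_{j\ge2}x_j^2)^2\le48\sum_{i\ne j}x_i^2x_j^2$, which gives \eqref{e:twosum} again.

For our point process, the expectation of a sum of products over distinct pairs is at most the product of the expected sums. By \eqref{e:onesum}, the right side of \eqref{e:twosum} has expectation at most $Ca^2u^{-\alpha}$. Finally, $\tau$ is independent of $Y$ and $P(\tau=t)\le q_t$. Summing over $t$ and averaging over $\Gamma_2$ proves \eqref{e:tailD}.
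\end{proof}

For a stationary field, apply the theorem to the distinct variables counted in \eqref{e:distinct}. Each has $q_t=(b_1/b_n)^\alpha$, and we obtain the following.

\begin{cor}\label{c:TV}
Every stationary $S\alpha S$ random field satisfies
\[
d_{TV}\big(M_n/b_n,\ C_\alpha^{1/\alpha}Z_\alpha\big)\le C\psi_\alpha\big(n^pb_n^{-2\alpha}\big).
\]
If $\kappa>0$, the right side is $O(\psi_\alpha(n^{-p}))$, and \eqref{e:RS} holds in total variation.
\end{cor}

The bound tends to zero whenever $b_n/n^{p/(2\alpha)}\to\infty$. For $p=d$, this is the sufficient condition for weak convergence given in Remark 4.2 of \cite{Sam04} and Remark 4.4 of \cite{RS}.

\section{Examples}\label{s:ex}

We take $K=\{0\}$ and $p=d$. Examples with $p<d$ are obtained by letting the field depend only on the first $p$ coordinates.

The first four examples use the dyadic odometer. Let $S$ be the $d$th power of the group of $2$-adic integers, with Haar probability measure $\mu$, and let $\phi_t(s)=s+t$. Put $\nu(s)=\max\{\ell:s\in2^\ell S\}$. Given a nonnegative nondecreasing sequence $\{z_\ell\}$ with $0<\sum2^{-\ell d}z_\ell<\infty$, define a field by $c_t\equiv1$ and $f=(z_\nu/C_\alpha)^{1/\alpha}$.

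The set $s+B_{2^k}$ contains exactly one point of $2^kS$, and this point is uniformly distributed on $2^kS$. Hence $F_{2^k}=z_{\nu_k}$, where $\mu(\nu_k=\ell)=(1-2^{-d})2^{-(\ell-k)d}$ for $\ell\ge k$. It follows that
\begin{equation}\label{e:odo}
D_k=(1-2^{-d})\sum_{\ell\ge k}2^{-\ell d}z_\ell,\qquad(1-2^{-d})z_k=\delta_k\beta_{2^k}.
\end{equation}
Moreover, the variable $r^*=\max_jr_j$ satisfies $P(r^*\le x)=e^{-1/x}$, and
\begin{equation}\label{e:rigid}
J_n^\alpha\ge r^*z_k\qquad\text{for }n\ge2^k.
\end{equation}

\begin{example}
Let $z_\ell=2^{\ell d}\ell^{-1-a}$ for large $\ell$, where $a>0$. Then $b_n^\alpha\asymp n^d(\log n)^{-a}$ and $\delta_k\sim a/k$. The action is conservative, so $n^{-d/\alpha}M_n\to0$ in probability. By Theorem \ref{t:upper}, the convergence is almost sure if $a>1$, while the upper limit is a.s.\ infinite if $a\le1$. Theorems \ref{t:lower} and \ref{t:LIL} apply for every $a$.
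\end{example}

The next example shows that admissibility is necessary in Theorem \ref{t:upper}.

\begin{example}\label{ex:upper}
Let $\{a_n\}$ be nondecreasing and not admissible, with $a_n\ge cn^\theta$ for some $\theta>0$. We construct a field for which \eqref{e:uppertest} diverges and yet $M_n=o(a_n)$ a.s.

Fix $\eps\in(0,1)$ and $L$, and take $z_\ell=u_{j(\min(\ell,L))}$. By \eqref{e:odo}, the finite quantity $\Sigma=\sum_k\beta_{2^k}/u_k$ satisfies
\[
\Sigma=(1-2^{-d})\sum_\ell2^{-\ell d}z_\ell W_\ell\ge\frac12\sum_{\ell\le L}2^{-d(\ell-j(\ell))}.
\]
Since \eqref{e:adm} fails, we can choose $L$ with $\Sigma\ge1/\eps$. We have $F_{2^{k+1}}\le u_k$ unless $k<j(\nu_{k+1})$. Therefore
\[
I\le\int_S\sup_k\frac{F_{2^{k+1}}}{u_k}\,d\mu\le1+2^d(1-2^{-d})\sum_\ell2^{-\ell d}z_\ell W_{j(\ell)-1}\le(1+2^d)\eps\Sigma.
\]
Rescale $f$ so that $\Sigma=1$. Do this for $\eps=2^{-i}$, $i\ge1$, and take the disjoint union of the resulting spaces. On the union $I<\infty$, which also ensures that $f\in L^\alpha$, while $\Sigma=\infty$. So \eqref{e:uppertest} diverges.

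On each piece the $F_n$ are uniformly bounded, so $F_n/a_n^\alpha\to0$ pointwise. By dominated convergence, $\int\sup_{n\ge m}F_n/a_n^\alpha\,d\mu\to0$ as $m\to\infty$. Now \eqref{e:void} gives $J_n=o(a_n)$ a.s., and part 2 of Lemma \ref{l:jump} gives $M_n=o(a_n)$ a.s.
\end{example}

Among fields with $\delta_k\to0$, condition \eqref{e:H} is the weakest condition on $\{b_{2^k}\}$ that guarantees the conclusion of Theorem \ref{t:lower}.

\begin{example}\label{ex:lower}
Start with any field for which $\delta_k\to0$ and $\sum_ke^{-\eps/\delta_k}=\infty$ for some $\eps>0$. We construct a field with the same sequence $\{b_{2^k}\}$ for which the test \eqref{e:lowertest} fails.

Split $[-n,n)^d$ into $2^d$ boxes of side $n$. The number $2^d\beta_n-\beta_{2n}$ is the integral of the sum of all but the largest of the maxima of $y$ over these boxes, so it is nondecreasing in $n$. Hence
\[
z_k=\frac{\delta_k\beta_{2^k}}{1-2^{-d}}=\frac{2^d\beta_{2^k}-\beta_{2^{k+1}}}{2^d-1}
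\]
is nondecreasing, and positive for large $k$. Since $\sum\delta_k=\infty$, we have $D_k\to0$. By \eqref{e:odo}, the odometer field built from $\{z_k\}$ has the same $D_k$, and so the same $b_{2^k}$, as the given field.

For the odometer field, let $x=2^d/\eps$, and put $a_n^\alpha=xz_k$ for $2^k\le n<2^{k+1}$ and large $k$. Then $c/\delta_k\le\lambda_n\le\eps/\delta_k$, so $\lambda_n\to\infty$ and \eqref{e:lowertest} diverges. However, \eqref{e:rigid} and part 3 of Lemma \ref{l:jump} give
\[
P(M_n\le a_n\text{ infinitely often})\le P(r^*\le x)<1.
\]
\end{example}

The growth condition in Theorem \ref{t:LIL} is also sharp.

\begin{example}
Given $a>0$, let $z_\ell=2^{\ell d}\exp(-a\ell/(2\log\ell))$ for large $\ell$. By \eqref{e:odo}, $\delta_k\sim a/(2\log k)$, and $b_n^\alpha\ge n^{d-a/\log\log n}$ for large $n$. By \eqref{e:rigid} and Lemma \ref{l:conc}, $J_n^\alpha\ge2^{-d}r^*\delta_k\beta_n$ for $2^k\le n<2^{k+1}$. The lower limit in \eqref{e:LIL} is therefore at least $(2^{-d-1}aC_\alpha r^*)^{1/\alpha}$. This exceeds any given constant with positive probability, so \eqref{e:LIL} fails.
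\end{example}

Finally, the rate $\psi_\alpha(n^{-d})$ in Corollary \ref{c:TV} is attained by a finite moving average.

\begin{example}
Let $A\subset\Z^d$ have $m$ points, with all nonzero differences distinct, so that $|A-A|=m^2-m+1$. Let $X_t=\sum_{a\in A}\xi_{t+a}$, where the $\xi_t$ are i.i.d.\ standard $S\alpha S$ variables. Then $v_n:=b_n^\alpha=|B_n+A|\sim n^d$. In \eqref{e:lepage}, $\Theta_j$ is $\epsilon_j$ times the indicator of $A_j=(S_j-A)\cap B_n$, and $S_j$ is uniform on $B_n+A$.

Put $Z=\Gamma_1^{-1/\alpha}$ and $Y=\epsilon_1\sum_{j\ge2}\Gamma_j^{-1/\alpha}\Theta_j$, and let $\tau$ be the first point of $A_1$. The norm $M'$ of the series in \eqref{e:lepage} satisfies
\[
M'\ge Z+Y(\tau)+\Xi,\qquad\Xi=\max_{t\in A_1}\big(Y(t)-Y(\tau)\big)\ge0.
\]
Let $g(x)=1/(1+e^{-x})$. The constants below depend only on $\alpha$. Given $(Z,\Theta_1)$, the variable $Y(\tau)$ is symmetric, and $E\min(Y(\tau)^2,1)\le Cm/v_n$ as in \eqref{e:onesum}. Hence
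\[
|Eg(Z+Y(\tau))-Eg(Z)|\le Cm/v_n,\qquad P(|Y(\tau)|>1)\le Cm/v_n.
\]

For large $n$, the event $\{1\le Z\le2,\ |A_1|=m\}$ has probability at least $c$. On this event there are exactly $(m-1)^2$ values of $S_j$ for which $A_j$ meets $A_1$ and misses $\tau$. For $u\le1/2$, the number of $j\ge2$ with such an $S_j$ and with $\Gamma_j^{-1/\alpha}>u$ is conditionally Poisson, with mean at least $c(m-1)^2u^{-\alpha}/v_n$. If there is such a $j$, then $\Xi>u$ with probability at least $1/4$ over the signs. Integrating over $u\le1/2$, we obtain
\[
Eg(M')-Eg(Z)\ge c\,\psi_\alpha\Big(\frac{(m-1)^2}{v_n}\Big)-\frac{Cm}{v_n}.
\]
Since $\psi_\alpha(x)\ge x$ for $x\le1$, a large fixed $m$ makes the first term at least twice the second for all large $n$. As $0\le g\le1$, we conclude that
\[
d_{TV}\big(M_n/b_n,\ C_\alpha^{1/\alpha}Z_\alpha\big)\ge c\,\psi_\alpha(n^{-d})\qquad\text{for all large }n.
\]
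\end{example}

\end{document}
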